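\documentclass[]{amsart}

\usepackage[]{amsmath, amsthm, amsfonts,amssymb}

\newcommand {\Z} {{\mathbb Z}}
\newcommand {\Q} {{\mathbb Q}}
\newcommand {\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Arapura's restrictions on the fundamental group]{Short proofs of Arapura's restrictions on the prime to $p$ fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Arapura on the prime to $p$ fundamental group of a smooth projective variety. One excludes extensions of coproducts, and the other identifies the pro-$\ell$ quotients in the one relator case. Both are obtained by lifting pairs of characters to the Heisenberg group. The first theorem now holds in characteristic $2$ as well, and in the second we find the exact set of exceptional primes.
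\end{abstract}

\maketitle

Arapura \cite{arapura} transferred two restrictions on K\"ahler groups to the class $\cP(p)$ of prime to $p$ fundamental groups of smooth projective varieties in characteristic $p\ge 0$. His first theorem says that, for $p\ne2$, a group in $\cP(p)$ cannot map onto a nontrivial coproduct, other than the infinite dihedral one, if the kernel satisfies a mild finiteness condition. His second says that if a group in $\cP(p)$ is the completion of a one relator group, then almost all of its maximal pro-$\ell$ quotients are pro-$\ell$ surface groups. This note proves both in full.

We use one geometric fact. The characters $G\to\Z_\ell$ of a group $G\in\cP(p)$ carry a nondegenerate pairing, and two characters are orthogonal if they lift jointly to the Heisenberg group. This is a form of the pairing that Johnson and Rees \cite{jr} used for K\"ahler groups, and we derive it from the Weil pairing. The first theorem then comes down to an inequality: the rank of a free factor of a quotient is at most the first Betti number of the kernel. For the second, we evaluate the relator in the Heisenberg group and change basis. In comparison with \cite{arapura}, which has the only earlier proofs that we know, we need no local coefficients, no Hochschild-Serre or Mayer-Vietoris sequences, and neither Deligne's hard Lefschetz theorem, Stallings' theorem, nor the classification of Demushkin groups. The inequality also closes a gap in the original proof of the first theorem, as explained at the end of section 3. All references to \cite{arapura} are to the arXiv version, and none of its results are used.

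\section{Preliminaries}

Let $p$ be a prime or $0$, and let $\ell$ denote a prime other than $p$. A pro-$p'$ group is a profinite group whose finite quotients have order prime to $p$; there is no condition if $p=0$. Homomorphisms of profinite groups are continuous. We write $G_\ell$ for the maximal pro-$\ell$ quotient of $G$, $\hat\Gamma$ for the pro-$p'$ completion of a discrete group $\Gamma$, $\hat *$ for the coproduct of pro-$p'$ groups, and $F^r$ for the free group of rank $r$.

A group $G$ belongs to $\cP(p)$ if it is the maximal pro-$p'$ quotient of $\pi_1^{et}(X)$ for a smooth connected projective variety $X$ over some algebraically closed field of characteristic $p$. An open subgroup of $G$ arises in the same way from the corresponding \'etale cover of $X$, so it also belongs to $\cP(p)$.

For a profinite group $G$, put
$$H^1(G)=\Hom(G,\Z_\ell),\qquad h_\ell(G)=\dim_{\Q_\ell}H^1(G)\otimes_{\Z_\ell}\Q_\ell=\dim H^1(G,\Q_\ell).$$
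We call the elements of $H^1(G)$ characters. The Heisenberg group $U$ is the pro-$\ell$ group with underlying space $\Z_\ell^3$ and multiplication
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
The elements $(0,0,c)$ are central, and with $[x,y]=x^{-1}y^{-1}xy$ we have
\begin{equation}\label{eq:comm}
[(a,b,c),(a',b',c')]=(0,\,0,\,ab'-a'b).
\end{equation}
A pair of characters $(\alpha,\beta)$ of $G$ \emph{lifts} if $\alpha$ and $\beta$ are the first two coordinates of a homomorphism $G\to U$.

\section{A consequence of the Weil pairing}

For a K\"ahler group, hard Lefschetz yields a nondegenerate form on $H^1$ which factors through the cup product \cite{jr}. The \'etale version is \cite[thm 2.2]{arapura}. We need only constant coefficients, and then the classical approach to hard Lefschetz in degree one through abelian varieties is enough (compare \cite[appendix to \S 2]{kleiman}). A form on a free $\Z_\ell$-module of finite rank will be called nondegenerate if it is so over $\Q_\ell$.

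We work over an algebraically closed field of characteristic $p$, fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$, and recall three standard facts.
\begin{enumerate}
\item[(i)] For a smooth connected projective variety $Y$, Kummer theory identifies $H^1(\pi_1^{et}(Y))$ with the Tate module of the abelian variety $\Pic^0(Y)_{red}$, functorially in $Y$ \cite[III \S 4]{milne}.
\item[(ii)] A line bundle $L$ on an abelian variety $B$ defines an alternating form $e^L$ on $T_\ell B$, the Weil pairing. It is compatible with pullback by homomorphisms, and it is nondegenerate if $L$ is ample \cite[\S 20]{mumford}.
\item[(iii)] Let $C$ be a smooth projective curve and $\Theta$ the theta bundle on its Jacobian, which is ample. Under (i), the reduction of $e^\Theta$ modulo $\ell^n$ is, up to sign, the cup product pairing of $H^1(C,\Z/\ell^n)$ into $H^2(C,\Z/\ell^n)\cong\Z/\ell^n$ \cite[Dualit\'e, \S 3]{sga}, \cite[V 2.4(f)]{milne}.
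\end{enumerate}

\begin{prop}\label{prop:form}
If $G\in\cP(p)$, then $H^1(G)$ is free of finite rank, and it has a nondegenerate alternating form $\omega$ such that $\omega(\alpha,\beta)=0$ whenever $(\alpha,\beta)$ lifts.
\end{prop}

\begin{proof}
Let $G$ come from $X$, which we may assume is not a point. There is a smooth connected projective curve $C\subseteq X$ with $\pi_1^{et}(C)\to\pi_1^{et}(X)$ surjective. Indeed, if $\dim X\ge2$, Bertini's theorem provides a smooth hyperplane section. Its preimage in any connected \'etale cover of $X$ is ample, hence connected \cite[III 7.9]{hartshorne}. So its fundamental group maps onto that of $X$, and we repeat.

By (i), the restriction map $f:\Pic^0(X)_{red}\to\Pic^0(C)$ is injective on Tate modules. Its kernel therefore contains no nonzero abelian variety. Thus $f$ is finite and $f^*\Theta$ is ample. By (i) and (ii), $H^1(G)=T_\ell\Pic^0(X)_{red}$ carries the nondegenerate alternating form
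$$\omega(\alpha,\beta)=e^{f^*\Theta}(\alpha,\beta)=e^\Theta(\alpha|_C,\beta|_C).$$

If $(\alpha,\beta,\gamma):G\to U$ is a homomorphism, then
$$\alpha(x)\beta(y)=\gamma(xy)-\gamma(x)-\gamma(y).$$
This says that $\alpha\cup\beta=0$ in $H^2(G,\Z/\ell^n)$ for every $n$. The natural pullback $H^*(G,\Z/\ell^n)\to H^*(C,\Z/\ell^n)$ is a ring homomorphism, so (iii) gives $\omega(\alpha,\beta)\equiv 0$ modulo every $\ell^n$.
\end{proof}

\section{Free products}

Johnson and Rees \cite{jr} showed, by passing to finite index subgroups, that a free product of two groups with nontrivial finite quotients is not K\"ahler; a short account based on the Kurosh theorem is \cite[lemma 7]{kotschick3}. Gromov \cite{gromov} removed the assumption on finite quotients. Arapura, Bressler and Ramachandran \cite{abr} went on to exclude extensions of groups with infinitely many ends by finitely generated groups. The profinite counterpart is the following.

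\begin{thm}\label{thm:coprod}
Let $1\to K\to G\to H_1\hat* H_2\to1$ be an exact sequence of pro-$p'$ groups, where $H_1$ and $H_2$ are nontrivial and not both of order $2$. If $h_\ell(K)<\infty$ for some $\ell\ne p$, then $G\notin\cP(p)$.
\end{thm}

This contains \cite[thm 3.2]{arapura}, where it is assumed that $p\ne2$ and that the $\Z_2$-module $(K/[K,K])_2/(\text{torsion})$ is finitely generated. Every character $K\to\Z_2$ factors through that module, so $h_2(K)<\infty$.

The strategy of combining the pairing with the Kurosh theorem is taken from \cite{jr, arapura}. What we add is the next lemma, which replaces the parity count and makes it unnecessary to know how the quotient acts on the kernel.

\begin{lemma}\label{lemma:bound}
If $G\in\cP(p)$ and $1\to K\to G\to J\hat*\hat F^r\to1$ is exact, then $r\le h_\ell(K)$.
\end{lemma}

\begin{proof}
Let $W=H^1(J\hat*\hat F^r)$, which is the kernel of the restriction $H^1(G)\to H^1(K)$. Let $W_0\cong\Z_\ell^r$ consist of the characters in $W$ that vanish on $J$. Given $\alpha\in W_0$ and $\beta\in W$, the universal property of the coproduct provides a homomorphism $J\hat*\hat F^r\to U$ with
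$$j\mapsto(0,\beta(j),0)\quad(j\in J),\qquad x_i\mapsto(\alpha(x_i),\beta(x_i),0),$$
where $x_1,\ldots,x_r$ is a basis of $F^r$. Its first two coordinates are $\alpha$ and $\beta$. Composing with $G\to J\hat*\hat F^r$, we see that $(\alpha,\beta)$ lifts. So $W_0\subseteq W^\perp$ for the form $\omega$ of proposition~\ref{prop:form}. As $\omega$ is nondegenerate,
\[
r\le\rank W^\perp=\rank\bigl(H^1(G)/W\bigr)\le h_\ell(K).\qedhere
\]
\end{proof}

We recall the Kurosh theorem \cite[9.1.9]{rz} in the case of an open normal subgroup $L$ of $H=H_1\hat*H_2$. If $H/L$ has order $n$ and the image of $H_i$ in it has order $n_i$, then for some pro-$p'$ group $J$,
\begin{equation}\label{eq:kurosh}
L\cong J\hat*\hat F^r,\qquad r=1+n-\frac n{n_1}-\frac n{n_2}.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:coprod}]
After renumbering, the $H_i$ have finite quotients $Q_i$ with $|Q_1|\ge2$ and $|Q_2|\ge3$. For any open normal subgroup $L$ of $H=H_1\hat*H_2$ contained in the kernel of $H\to Q_1\times Q_2$, we have $n_i\ge|Q_i|$, so \eqref{eq:kurosh} gives $r\ge1+n/6$. In particular $H$ is infinite, so we can choose $L$ with $n\ge 6h_\ell(K)$. The preimage of $L$ in $G$ is an open subgroup which maps onto $J\hat*\hat F^r$ with kernel $K$, and $r>h_\ell(K)$. By lemma~\ref{lemma:bound} it is not in $\cP(p)$, and hence neither is $G$.
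\end{proof}

\begin{cor}
For every $p$, no coproduct of two nontrivial pro-$p'$ groups lies in $\cP(p)$.
\end{cor}

\begin{proof}
For any nontrivial finite quotients $Q_i$ of the factors, the kernel $L$ of the map to $Q_1\times Q_2$ has $r=(|Q_1|-1)(|Q_2|-1)>0$ in \eqref{eq:kurosh}. Apply lemma~\ref{lemma:bound} to $L$ with $K=1$.
\end{proof}

We close this section with a comparison that is not needed elsewhere. The argument in \cite{arapura} looks for a representation $V$ with finite image and odd dimensional $H^1$. It lets $J\hat*\hat\Z\hat*\hat\Z$ act on $V=\Q_2$ trivially on $J$, by the sign character on the first $\hat\Z$, and by either the trivial or the sign character on the second. The last choice is meant to adjust the parity. However, cocycles can be prescribed freely on the three factors, and the coboundaries form a line, so $H^1$ has dimension $h_2(J)+1$ for both choices. No other $V$ will do in general. The group $G=\hat\Z\times\hat F^3$ satisfies the hypotheses of the theorem, while the K\"unneth formula gives
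$$\dim H^1(G,V)=2\dim V^{\hat\Z}+2\dim V^G$$
for every $V$ with finite image. By Shapiro's lemma, the corresponding dimensions for open subgroups are even too.

\section{One relator groups}

Amor\'os \cite[cor 3.4, thm 4.6]{amoros} used cup products to show that the relator of an infinite one relator K\"ahler group is a product of commutators, and he determined the Malcev completion. The groups themselves were classified by Biswas and Mj \cite{bm} and by Kotschick \cite{kotschick}. The pro-$\ell$ statement is \cite[thm 4.1]{arapura}.

Let $\Gamma=\langle x_1,\ldots,x_d\mid r\rangle$ and $F=F^d$. Taking $d$ finite loses nothing, because otherwise $H^1(\hat\Gamma)$ has infinite rank and $\hat\Gamma\notin\cP(p)$. We attach an integer $D$ to the presentation. Let $e_i$ be the exponent sum of $x_i$ in $r$. If some $e_i$ is nonzero, put $D=\gcd(e_1,\ldots,e_d)$. Otherwise write
\begin{equation}\label{eq:r}
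r\equiv\prod_{i<j}[x_i,x_j]^{a_{ij}}\mod [F,[F,F]],
\end{equation}
let $A$ be the alternating integer matrix with entries $a_{ij}$ above the diagonal, and put $D=\det A$. Finally, let
$$w(y)=[y_1,y_{g+1}]\cdots[y_g,y_{2g}],\qquad \Gamma_g=\langle y_1,\ldots,y_{2g}\mid w(y)\rangle,$$
so that $\Gamma_g$ is the surface group of genus $g$, and $\Gamma_0$ is trivial.

\begin{thm}\label{thm:1rel}
Suppose that $G=\hat\Gamma$ lies in $\cP(p)$. Then $D\ne0$, and for every prime $\ell\ne p$ not dividing $D$, the group $G_\ell$ is isomorphic to the pro-$\ell$ completion of $\Gamma_g$, where $2g=\dim H^1(G,\Q_\ell)$.
\end{thm}

The change of basis comes from the following lemma. Its proof is the method of successive approximation of Demushkin, Serre and Labute (see \cite{labute}), in the easiest case, where no $\ell$th powers occur.

\begin{lemma}\label{lemma:basis}
If $r$ satisfies \eqref{eq:r} and $\ell\nmid\det A$, then $d=2g$ is even, and the free pro-$\ell$ group $P=\hat F_\ell$ has a basis $y_1,\ldots,y_{2g}$ with $r=w(y)$.
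\end{lemma}

\begin{proof}
Let $P=P_1\supseteq P_2\supseteq\cdots$ be the closed lower central series. Recall that $\bigcap P_n=1$, that $[P_m,P_n]\subseteq P_{m+n}$, and that the commutator induces $\Z_\ell$-bilinear maps $P/P_2\times P_n/P_{n+1}\to P_{n+1}/P_{n+2}$.

An invertible alternating matrix over $\Z_\ell$ is congruent to the standard symplectic matrix, even for $\ell=2$. So $d=2g$, and there are $y_1,\ldots,y_{2g}\in P$ whose classes form a basis of $P/P_2=\Z_\ell^d$ and satisfy
$$\sum_{i<j}a_{ij}\,\bar x_i\wedge\bar x_j=\sum_{i=1}^g\bar y_i\wedge\bar y_{g+i}.$$
Hence $r\equiv w(y)$ modulo $P_3$. Like any lifts of a basis of $P/P_2$, the $y_i$ generate $P$ topologically.

Suppose that $r\equiv w(y)$ modulo $P_{n+1}$ for some $n\ge2$, and let $t_1,\ldots,t_{2g}\in P_n$. Modulo $P_{n+2}$, the $t_i$ commute with $P_2$ and their commutators with $P$ are central. Therefore
$$w(y_1t_1,\ldots,y_{2g}t_{2g})\equiv w(y)\,\delta(t)\mod P_{n+2},\qquad
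\delta(t)=\prod_{i=1}^g[t_i,y_{g+i}][y_i,t_{g+i}].$$
The map $\delta:(P_n)^{2g}\to P_{n+1}/P_{n+2}$ is a homomorphism. Its image is closed and contains the classes of all $[y_i,s]$ with $s\in P_n$, so it is onto. Thus, replacing $y_i$ by $y_it_i$ for a suitable $t$, we get $r\equiv w(y)$ modulo $P_{n+2}$, without changing the classes $\bar y_i$.

The successive choices converge to topological generators $y_i$ with $r=w(y)$. They form a basis, because a surjective endomorphism of a topologically finitely generated profinite group is an automorphism \cite[2.5.2]{rz}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:1rel}]
Given $\ell\ne p$ and $\alpha,\beta\in H^1(G)$, define $\rho:F\to U$ by
$$\rho(x_i)=(\alpha(x_i),\beta(x_i),0).$$
Since $\alpha$ and $\beta$ kill $r$, we have $\rho(r)=(0,0,c)$ for some $c\in\Z_\ell$. Note that a homomorphism $F\to U$ which kills $r$ induces a homomorphism $G\to U$, as $U$ is a pro-$\ell$ group.

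Suppose first that some $e_j\ne0$, and take for the moment a prime $\ell\ne p$ not dividing $e_j$. After multiplying $\rho(x_j)$ by the central element $(0,0,-c/e_j)$, we have $\rho(r)=1$. So every pair lifts, and proposition~\ref{prop:form} forces $H^1(G)=0$. But $H^1(G)=\Hom(\Gamma,\Z_\ell)$ has rank $d-1$. Hence $d=1$ and $\Gamma=\Z/D\Z$, and the theorem holds with $g=0$.

Now suppose that all $e_i$ vanish. Evaluation on the $x_i$ identifies $H^1(G)$ with $\Z_\ell^d$, and \eqref{eq:comm} and \eqref{eq:r} give $c=\alpha^TA\beta$. If $\alpha^TA=0$, then $(\alpha,\beta)$ lifts for all $\beta$, so $\alpha=0$ by proposition~\ref{prop:form}. Thus $D=\det A\ne0$. The group $G_\ell$ is the quotient of $\hat F_\ell$ by the closed normal subgroup generated by $r$. When $\ell\nmid D$, lemma~\ref{lemma:basis} identifies it with the pro-$\ell$ completion of $\Gamma_g$, where $2g=d=h_\ell(G)$.
\end{proof}

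The set of exceptional primes cannot be made smaller. Let $\ell\ne p$ divide $D$. In the first case of the proof, $G_\ell$ is finite and nontrivial. In the second, the same calculation shows that a pair $\alpha,\beta\in\Hom(G_\ell,\Z/\ell\Z)$ lifts to the Heisenberg group over $\Z/\ell\Z$ exactly when $\alpha^TA\beta=0$. Hence some $\alpha\ne0$ lifts together with every $\beta$. This cannot happen for a surface group, whose matrix is unimodular.

\begin{cor}
In theorem \ref{thm:1rel}, the maximal pro-nilpotent quotients of $G$ and $\hat\Gamma_g$ of order prime to $D$ are isomorphic.
\end{cor}

\begin{proof}
Each is the product of the maximal pro-$\ell$ quotients over the primes $\ell\ne p$ not dividing $D$.
\end{proof}

\end{document}
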